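\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb}

\title{Uniform bounds for the number of Galois projections of a projective curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\begin{abstract}
Let $C\subset\mathbb P^N$ be an irreducible complex curve of degree $d$ and geometric genus at least two, with arbitrary singularities.
We study the linear projections from $C$ to $\mathbb P^1$ that are Galois coverings.
We show that there is a constant $c(N)$ such that, with at most $c(N)$ exceptions, they factor through one of at most $c(N)$ rational or elliptic curves, followed by a cyclic covering of degree at most six.
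Hence their number grows at most linearly in $d$.
Among the centers disjoint from $C$, all but $c(N)$ contain the vertex of a quadric of rank three through $C$.
A smooth space curve of large degree has at most $d+4$ skew Galois lines, and we determine the curves attaining this number.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\mathbb C$.
Let $C\subset\mathbb P^N$ $(N\ge2)$ be an irreducible nondegenerate curve of degree $d$, possibly singular, and let $X$ be its normalization, of genus $g$.
A linear subspace $\Lambda$ of codimension two gives a projection $\pi_\Lambda:X\to\mathbb P^1$.
When $\pi_\Lambda$ is a Galois covering, $\Lambda$ is called a {\it Galois subspace}, and it is called {\it skew} if moreover $\Lambda\cap C=\emptyset$.
We write $\gamma(C)$ for the number of Galois projections, counted up to automorphisms of $\mathbb P^1$, and $\delta'(C)$ for the number of skew Galois subspaces.
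A skew subspace is determined by its projection, so $\delta'(C)\le\gamma(C)$.

For $N=2$ these are the Galois points of Yoshihara \cite{miura-yoshihara, yoshihara1}.
Their number is known for every smooth plane curve, in any characteristic; the last cases were settled by Fukasawa \cite{fukasawa1}.
See \cite{fukasawa2} for singular plane curves.
Yoshihara extended the theory to Galois lines for space curves and to Galois subspaces in general \cite{yoshihara2, yoshihara3}.
He proved that an irrational smooth space curve has finitely many skew Galois lines, and treated the case of prime degree.
Galois lines have also been counted for elliptic quartics \cite{yoshihara4} and for canonical curves of genus four \cite{komeda-takahashi, kkt}.
Auffarth and Rahausen \cite{ar1, ar2} described the locus of Galois subspaces in the Grassmannian for a given smooth curve.
As far as we know, the following question has remained open for every $N\ge3$.

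\begin{problem}
How many Galois subspaces can a curve in $\mathbb P^N$ have, and how are they arranged when there are many?
\end{problem}

We answer it for every $N$, up to a constant depending only on $N$.
In the next two theorems, $c(N)$ denotes such a constant.

\begin{theorem}\label{all}
Let $g\ge2$.
There exist at most $c(N)$ Galois coverings $X\to Y_j$ onto curves of genus zero or one with the following property.
Every Galois projection of $C$, with at most $c(N)$ exceptions, is a composition
$$X\to Y_j\to\mathbb P^1,$$
where the second map has degree $2$ if $Y_j$ is rational, and is cyclic of degree $2$, $3$, $4$ or $6$ if $Y_j$ is elliptic.
Furthermore, $\gamma(C)\le c(N)\,d$.
\end{theorem}

\begin{theorem}\label{skew}
Let $g\ge1$, or let $g=0$ and $d>\max\{60,4N\}$.
There exist at most $c(N)$ quadrics of rank three containing $C$ such that every skew Galois subspace, with at most $c(N)$ exceptions, contains the vertex of one of them.
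If $C$ lies on no quadric of rank three, or if $d$ is odd, then $\delta'(C)\le c(N)$.
\end{theorem}

For smooth space curves of large degree, this leads to an exact bound.

\begin{theorem}\label{space}
There is a constant $d_0$ such that every smooth nondegenerate curve $C\subset\mathbb P^3$ of degree $d\ge d_0$ satisfies $\delta'(C)\le d+4$.
Equality holds if and only if $d$ is even and $C$ is projectively equivalent to
$$\{(s^2:st:t^2:z)\mid z^{d/2}=s^d+t^d\}.$$
\end{theorem}

In particular, linear growth in $d$ does occur.
The elliptic curves in Theorem \ref{all} cannot be omitted either (Remark \ref{elliptic}).
By the Lefschetz principle, the theorems hold over every algebraically closed field of characteristic zero.
Theorems \ref{all} and \ref{skew} fail in characteristic $p>0$, where the plane Fermat curve of degree $d=p^e+1$ has about $d^4$ Galois points \cite{homma, fukasawa1}.

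Two facts underlie the known results on plane curves: the Galois groups of a smooth curve act linearly, and the groups at two different points intersect trivially.
For $N\ge3$ the groups need not act on $\mathbb P^N$, even if $C$ is smooth, and their intersections may be large and not normal.
Our proof is modeled instead on the compactness argument for Jordan's theorem on finite linear groups, and on the Zassenhaus--Margulis lemma.
In Section 3 we divide the Galois projections into boundedly many classes of ``close'' ones.
In Section 4 we show that two close projections come from a curve of genus at most one.
The second step uses the main theorem of the preprint \cite{nz} of Neftin and Zieve, which depends on the classification of finite simple groups.
We do not compute the constants.

\section{Preliminaries}
Let $L$ be the pullback of $\mathcal O(1)$ to $X$, and let $V\subset H^0(X,L)$ be the space of linear forms.
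Subspaces $\Lambda$ of codimension two correspond to two-dimensional subspaces $W\subset V$.
We write $\pi_W$ for the projection and, if it is Galois, $G_W\subset\Aut(X)$ for its group.
Thus $\gamma(C)$ is the number of distinct groups $G_W$.
In the skew case, $|G_W|=d$, $L\cong\pi_W^*\mathcal O(1)$ and $W=\pi_W^*H^0(\mathbb P^1,\mathcal O(1))$.

\begin{lemma}\label{plucker}
Any intersection of groups $G_W$ is already the intersection of at most $\binom{N+1}{2}$ of them.
\end{lemma}

\begin{proof}
Let $s_0,s_1$ be a basis of $W$.
An automorphism $\sigma$ belongs to $G_W$ if and only if $s_0\otimes\sigma^*s_1-s_1\otimes\sigma^*s_0=0$ in $H^0(X,L\otimes\sigma^*L)$.
This is a linear condition on $s_0\wedge s_1\in\bigwedge^2V$.
Hence it suffices to keep those $W$ that give a basis of the span of all the vectors $s_0\wedge s_1$.
\end{proof}

We call a finite subgroup $J\subset\Aut(X)$ {\it rational} if $X/J\cong\mathbb P^1$.
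Any finite group $\Gamma$ containing $J$ is then rational, and $X/J\to X/\Gamma$ is a rational function.
Its monodromy group is the permutation group induced by $\Gamma$ on $\Gamma/J$.
It is indecomposable when $J$ is maximal in $\Gamma$.

\begin{fact}\label{hurwitz}
Let a finite group $\Gamma$ act faithfully on a smooth curve $Y$, with rational quotient and branching indices $o_1,\dots,o_r$.
\begin{itemize}
\item[(1)] If $g(Y)\ge2$, then $\sum_j(1-1/o_j)\ge2+1/42$.
\item[(2)] If $g(Y)\le1$, then $\Gamma$ has an abelian normal subgroup of index at most $60$ that is generated by two elements.
\item[(3)] If $g(Y)\ge2$ and $J\subset\Gamma$ is rational, then some element $\ne1$ fixes more than $1/85$ of the points of $\Gamma/J$.
\end{itemize}
\end{fact}

The first two assertions are classical.
The third is due to Guralnick and Thompson \cite{gt}: if $f$ is the largest proportion fixed by an element $\ne1$, then the Riemann--Hurwitz formula gives $2>(1-f)\sum_j(1-1/o_j)$.

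The next statement is the part of \cite[Theorem 1.1]{nz} that we need.
In large degree, the three non-solvable cases of that theorem are the actions of $A_n$ or $S_n$ on points and on $2$-subsets, and the product action of degree $n^2$ with socle $A_n^2$.

\begin{fact}[Neftin--Zieve]\label{monodromy}
There is a constant $c_0$ with the following property.
Suppose that the monodromy group of an indecomposable rational function has a minimal normal subgroup $T^t$ of order greater than $c_0$, where $T$ is nonabelian simple.
Then $T=A_n$ and $t\le2$, and a point stabilizer meets each factor $A_n$ in the stabilizer of a subset of $\{1,\dots,n\}$ with one or two elements.
\end{fact}

For subsets $A,A'$ of a finite set $S$, let $\operatorname{dist}(A,A')=|A\triangle A'|/|S|$.

\begin{fact}[Dudley {\cite[Section 7]{dudley}}]\label{net}
Let $\mathcal F$ be a real vector space of functions on $S$ of dimension at most $n$, and let $\eta>0$.
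There is a family $\mathcal N$ of subsets of $S$, of cardinality bounded in terms of $n$ and $\eta$ only, such that every set $\{f\ge0\}$ with $f\in\mathcal F$ is within distance $\eta$ of a member of $\mathcal N$.
\end{fact}

We also use Castelnuovo's inequality \cite[III.10]{stichtenoth}.
If a function field is the compositum of two subfields of genera $g_1,g_2$ and indices $n_1,n_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$.

Finally, we recall some group theory \cite[Sections 31 and 33]{aschbacher}.
The {\it components} of a finite group $G$ are its subnormal quasisimple subgroups.
They commute with each other, and their product is denoted by $E(G)$.
A normal subgroup of a product of components is central unless it contains a component.
If $F(G)$ is the Fitting subgroup, then $F(G)E(G)$ contains its centralizer.
The order of a finite perfect group is bounded in terms of the index of its center.

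\section{Close pairs of Galois projections}
Let $G_1,G_2$ be distinct subgroups of a group and let $\lambda\ge1$ be an integer.
We denote by $\mathcal B_\lambda$ the set of products of $\lambda$ elements of $G_1\cup G_2$.
We say that $G_1$ and $G_2$ are {\it $\lambda$-close} if, for $i=1,2$, no subgroup properly containing $G_i$ is a subset of $\mathcal B_\lambda$.
The example to keep in mind is a pair of reflections generating a large dihedral group.

\begin{proposition}\label{partition}
Let $G\subset\Aut(X)$ be finite.
The groups $G_W$ contained in $G$ can be divided into classes so that any two distinct groups in one class are $\lambda$-close, and so that the number of classes is bounded in terms of $N$ and $\lambda$ only.
\end{proposition}

The proof rests on the next lemma.
A {\it disc} means the image of the closed unit disc under an automorphism of $\mathbb P^1$.

\begin{lemma}\label{split}
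There is an absolute constant $\varepsilon_0>0$ with the following property.
Let $F_1,\dots,F_s$ be distinct unramified fibers of a rational function of degree $m\ge2$.
Then there is a disc $D$ such that the numbers $p_j=|F_j\cap D|/m$ satisfy
\begin{equation}\label{variance}
\frac1s\sum_{j=1}^sp_j(1-p_j)\ge\varepsilon_0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that no such constant exists.
Fix an integer $K\ge2$, put $\delta=1/(2000K^2)$, and take $\varepsilon>0$ with $3(K+4)\sqrt\varepsilon<\delta$.
Choose a function and fibers for which the left side of (\ref{variance}) is at most $\varepsilon$ for every disc.
Let $\Sigma=\bigcup_jF_j$ and $n=|\Sigma|$.
The {\it mass} of a set is the proportion of $\Sigma$ that it contains.
A disc containing exactly one point of $\Sigma$ shows that $1/(2n)\le\varepsilon$.
Hence $k:=\lceil\delta n\rceil\ge2$.

We first choose a coordinate.
Start with a coordinate $x$ that is finite on $\Sigma$, normalized so that $|x|\le1$ has the least radius among the Euclidean discs containing at least $k$ points of $\Sigma$.
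A disc of radius $1/2$ has mass less than $\delta$, and a disc of radius $R\ge1$ is covered by $25R^2$ such discs.
Thus $|x|\le6K$ has mass at most $900K^2\delta$.
Let $\Sigma'$ be the rest of $\Sigma$.
In the coordinate $1/x$, take a disc of least radius containing at least $k$ points of $\Sigma'$.
Its radius $r$ and center $a$ satisfy $0<r\le1/(6K)$ and $|a|\le1/(3K)$.
Put $z=1/x-a$.
Then $|z|\ge1/2$ on $|x|\le1$, and $|z|\le1/(2K)$ on $\Sigma'$.
By the same covering argument, the points of $\Sigma'$ with $|z|\le Kr$ have mass at most $25K^2\delta$.
Therefore each of the three disjoint regions
$$|z|\le r,\qquad Kr<|z|\le\frac1{2K},\qquad|z|\ge\frac12$$
has mass at least $\delta$.

Next we choose three fibers.
Consider the four discs defining these regions, together with $K$ half-planes bounded by equally spaced lines through $0$.
These $K+4$ discs partition $\mathbb P^1$ into cells.
Call $F_j$ good if $p_j(1-p_j)\le\sqrt\varepsilon$ for each of them.
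The proportion of fibers that are not good is at most $(K+4)\sqrt\varepsilon$.
A good fiber lies in a single cell, apart from a proportion at most $2(K+4)\sqrt\varepsilon$ of its points.
Since $3(K+4)\sqrt\varepsilon<\delta$, each region contains the cell of some good fiber.
Call these fibers $F_1,F_2,F_3$, in the order of the regions.
Multiply $z$ by a constant so that $1$ is a median of $|z|$ on $F_2$, and so that the cell of $F_2$ lies in $|\arg z|\le\pi/K$.
Then, apart from a proportion at most $\delta$ of each fiber,
$$F_1\subset\{|z|\le1/K\},\qquad F_2\subset\{|\arg z|\le\pi/K\},\qquad F_3\subset\{|z|\ge K\}.$$

Now let $K\to\infty$, passing to subsequences when necessary.
The uniform probability measures on $F_1$ and $F_3$ tend to the point masses at $0$ and $\infty$.
The one on $F_2$ tends to a probability measure $\nu$ on $\mathbb P^1$ with
\begin{equation}\label{ray}
\operatorname{supp}\nu\subset[0,\infty],\qquad\nu([0,1])\ge1/2,\qquad\nu([1,\infty])\ge1/2.
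\end{equation}
Let $f_i(z)=\prod_{w\in F_i}(z-w)/\sqrt{1+|w|^2}$, where the factor for $w=\infty$ is $1$.
Since the $F_i$ are fibers of one function, $f_2=\alpha f_1+\beta f_3$ with $\alpha\beta\ne0$.

Suppose that $m$ is constant.
Up to scalars, $f_1\to z^m$ and $f_3\to1$, so $f_2$ tends to a member of the pencil spanned by $z^m$ and $1$.
The $m\ge2$ zeros of such a member are equally spaced on a circle around $0$, or are all $0$, or are all $\infty$.
This contradicts (\ref{ray}).

Suppose that $m\to\infty$.
The map $w\mapsto\log\bigl(|z-w|/\sqrt{1+|w|^2}\bigr)$ is continuous from $\mathbb P^1$ to $L^1_{\rm loc}(\mathbb C)$.
Hence the functions $m^{-1}\log|f_i|$, $i=1,2,3$, converge in $L^1_{\rm loc}$ and almost everywhere to $\log|z|$, $u$ and $0$, where $\Delta u=2\pi\nu$ on $\mathbb C$.
Put $\kappa=\max\{|\alpha|,|\beta|\}$.
Let $a',b'\in[-\infty,0]$ be the limits of $m^{-1}\log(|\alpha|/\kappa)$ and $m^{-1}\log(|\beta|/\kappa)$; one of them is zero.
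For almost every $z$ we have $\log|z|+a'\ne b'$, so one term of $\alpha f_1+\beta f_3$ dominates.
It follows that $m^{-1}\log\kappa$ converges and that
$$u=\max\{\log|z|+a',\,b'\}+\text{constant}.$$
Thus $\nu$ is the uniform measure on a circle, or the point mass at $0$ or at $\infty$.
This again contradicts (\ref{ray}).
\end{proof}

\begin{proof}[Proof of Proposition $\ref{partition}$]
Choose one $W$ for each group, and choose a free $G$-orbit $S\subset X$ avoiding the base points of these pencils.
Let $\mathcal D_W$ be the family of sets $S\cap\pi_W^{-1}(D)$, where $D$ is a disc.
Its members are $G_W$-invariant.

Trivialize $L$ at each $P\in S$, and let $v_P\in V^*$ be evaluation at $P$.
A disc in $\mathbb P^1$ is given by a Hermitian inequality.
Hence every member of every $\mathcal D_W$ has the form $\{P\mid q(v_P)\ge0\}$ for a Hermitian form $q$ on $V^*$.
These forms make up a real vector space of dimension $(N+1)^2$.
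Take $\mathcal N$ as in Fact \ref{net}, with $\eta=\varepsilon_0/(4\lambda)$.
We define the class of $W$ by the set of those members of $\mathcal N$ that are within distance $\eta$ of a member of $\mathcal D_W$.
There are at most $2^{|\mathcal N|}$ classes.

Let $W,W'$ be in one class and let $A\in\mathcal D_W$.
Then $A$ is within distance $2\eta$ of a member of $\mathcal D_{W'}$.
Hence $\operatorname{dist}(\sigma A,A)\le4\eta$ for $\sigma\in G_W\cup G_{W'}$.
Since $G$ preserves the distance,
\begin{equation}\label{small}
\operatorname{dist}(\sigma A,A)\le\varepsilon_0\qquad(\sigma\in\mathcal B_\lambda,\ A\in\mathcal D_W).
\end{equation}
Let $J\subset G$ be a subgroup properly containing $G_W$.
The images under $\pi_W$ of the $J$-orbits in $S$ are distinct unramified fibers of $X/G_W\to X/J$.
Take a disc $D$ as in Lemma \ref{split}, and let $A=S\cap\pi_W^{-1}(D)$.
The average of $\operatorname{dist}(\sigma A,A)$ over $\sigma\in J$ is twice the left side of (\ref{variance}), and so is at least $2\varepsilon_0$.
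By (\ref{small}), $J\not\subset\mathcal B_\lambda$.
The same holds with $W$ and $W'$ exchanged.
\end{proof}

\section{The structure of a close pair}
In this section $X$ is any smooth projective curve, and {\it bounded} means bounded by an absolute constant.
The {\it rank} of a finite abelian group is its least number of generators.

\begin{proposition}\label{pair}
There is an absolute constant $\lambda$ with the following property.
Let $G_1,G_2$ be $\lambda$-close rational subgroups of a finite subgroup of $\Aut(X)$, and let $H=G_1\cap G_2$.
Then $H$ is normal in $G_1$ and $G_2$, the curve $X/H$ has genus at most one, and each $G_i/H$ is cyclic.
The order of $G_i/H$ is $2$ if $X/H$ is rational, and is $2$, $3$, $4$ or $6$ otherwise.
\end{proposition}

We need three lemmas on a single rational subgroup.
The primitive case of the first one goes back to \cite{gt}.

\begin{lemma}\label{affine}
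Let $M$ be a finite abelian group and let $H\subset\Aut(M)$.
Suppose that $\Gamma=M\rtimes H$ acts faithfully on a curve $Y$ of genus at least two, and that $Y/H$ is rational.
Then $|\Gamma|$ is bounded.
\end{lemma}

\begin{proof}
We view $\Gamma$ as a group of affine maps of $M$.
Let $\sigma_1,\dots,\sigma_r\ne1$ be branch cycles of $Y\to Y/\Gamma$; they generate $\Gamma$ and have product $1$.
Let $\rho_j$ be the average over $v\in M$ of the reciprocal of the length of the $\sigma_j$-cycle through $v$.
By the Riemann--Hurwitz formula,
$$\sum_j(1-\rho_j)=2-2/|M|.$$
An affine map $\ne1$ fixes at most half of $M$.
Hence $\rho_j\le3/4$ and $r\le7$.

Suppose that there is a sequence of such data with the same $r$ and with $|\Gamma|\to\infty$.
Then $|M|\to\infty$.
We take limits along a nonprincipal ultrafilter.
Let $M^*$ be the ultraproduct of the groups $M$, and let $\Delta$ be the group of affine maps of $M^*$ generated by the sequences $\sigma_1,\dots,\sigma_r$.
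It is infinite, since otherwise $|\Gamma|\le|\Delta|$ for almost all terms.

Let $\Delta_0$ be the set of $\sigma\in\Delta$ such that all the elements $\sigma v-v$ lie in one finite subgroup of $M^*$.
This is a normal subgroup.
If $\sigma\notin\Delta_0$, then the proportion of fixed points of $\sigma$ tends to zero.
Indeed, if an affine map of $M$ fixes a proportion $f>0$, then the elements $\sigma v-v$ form a subgroup of order $1/f$.

Every finitely generated subgroup of $\Delta_0$ is finite.
To see this, choose a finite subgroup $U\subset M^*$ containing $\sigma v-v$ for all the generators $\sigma$.
The linear parts of the generators fix pointwise a subgroup $M_0$ of finite index in $M^*$.
Each element of the group that they generate is then of the form $v\mapsto v+\psi(v)$, for a function $\psi:M^*/M_0\to U$.
There are finitely many such functions.

A subgroup of finite index in $\Delta$ is finitely generated and infinite.
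Therefore $\Delta/\Delta_0$ is infinite.
Let $e_j\le\infty$ be the order of $\sigma_j$ in this quotient.
The group $\langle x_1,\dots,x_r\mid x_j^{e_j},\ x_1\cdots x_r\rangle$ is finite when $\sum_j(1-1/e_j)<2$.
Hence $\sum_j(1-1/e_j)\ge2$.

On the other hand, for each $i<e_j$, the proportion of points on $\sigma_j$-cycles of length $i$ tends to zero.
Hence $\lim\rho_j\le1/e_j$.
This inequality is strict if $e_j<\infty$ and $\sigma_j^{e_j}\ne1$, because $\sigma_j^{e_j}$ then moves at least half of the points.
Since $\sum_j(1-\lim\rho_j)=2$, we conclude that $\sum_j(1-1/e_j)=2$, and that $\sigma_j^{e_j}=1$ whenever $e_j<\infty$.
This contradicts Fact \ref{hurwitz}(1).
\end{proof}

\begin{lemma}\label{abelian}
Let $J\subset\Aut(X)$ be rational, and let $B$ be a finite subgroup normalized by $J$ with $[B,B]\subset J$.
Then $M=B/(B\cap J)$ has bounded rank, and the image $H$ of $J$ in $\Aut(M)$ has bounded order.
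\end{lemma}

\begin{proof}
The monodromy group of $X/J\to X/JB$ is $M\rtimes H$.
By Lemma \ref{affine}, we may assume that it has a subgroup $T$ as in Fact \ref{hurwitz}(2).
Then $M\cap T$ has rank at most two and index at most $60$ in $M$.
Commutators embed $H\cap T$ in $\Hom(M/(M\cap T),M\cap T)$, which has bounded order.
\end{proof}

\begin{lemma}\label{classtwo}
Let $J\subset\Aut(X)$ be rational and let $\ell>170$ be a prime.
Let $B$ be a finite $\ell$-subgroup of class at most two, normalized by $J$, whose center $A$ satisfies $A\cap J=1$.
Then $B$ is abelian.
\end{lemma}

\begin{proof}
Let $B_1=B\cap J$.
The group $JB$ acts on $JB/J=B/B_1$.
The subgroup $B$ acts faithfully, since $A\cap J=1$.
We show that an element acting nontrivially fixes a proportion at most $2/\ell<1/85$.
By Fact \ref{hurwitz}(3), the Galois closure of $X/J\to X/JB$ then has genus at most one, and $B$ is abelian by Fact \ref{hurwitz}(2).

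After conjugation, we may assume that the element is $\sigma\in J$.
If $\sigma$ acts nontrivially on $B/AB_1$, the proportion is at most $1/\ell$.
If it acts nontrivially on $A$, the same bound holds on each $A$-orbit.
Otherwise, $\psi(b):=b^{-1}\sigma b\sigma^{-1}$ belongs to $AB_1=A\times B_1$ and depends only on $bA$.
Let $\theta(b)$ be its component in $A$.
Then $bB_1$ is fixed if and only if $\theta(b)=1$, and
$$\theta(bb')=\theta(b)\theta(b')\beta(b,b'),\qquad\text{where }\beta(b,b')=[\psi(b),b'].$$
The map $\beta$ is multiplicative in each variable.
It is symmetric, because $bb'A=b'bA$.

If $\beta=1$, then $\theta$ is a nontrivial homomorphism, and we are done.
If not, then $w=\beta(b_0,b_0)\ne1$ for some $b_0$, since $\ell$ is odd.
For each $b$ there is $u\in A$ such that
$$\theta(bb_0^j)=\theta(b)u^jw^{j(j-1)/2}\qquad(j\in\mathbb Z).$$
Raise this to the largest power of $\ell$ that does not kill all of $\theta(b),u,w$, and apply a suitable homomorphism to $\mathbb F_\ell$.
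We obtain a nonzero polynomial in $j$ of degree at most two.
Hence $\theta(bb_0^j)=1$ for at most two classes $j$ modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{pair}$]
We take $\lambda$ larger than the finitely many absolute constants that occur below.
Let $G=\langle G_1,G_2\rangle$.
Dividing by the largest normal subgroup of $G$ contained in $G_1\cap G_2$ preserves the hypotheses.
We may therefore assume that
\begin{equation}\label{corefree}
G_1\cap G_2\text{ contains no nontrivial normal subgroup of }G.
\end{equation}
By closeness, neither of $G_1,G_2$ contains the other.
Hence $G\not\subset\mathcal B_\lambda$, and so $|G|>\lambda$.
Our aim is to bound $|G_1|$ and $|G_2|$.

\smallskip
{\it Step 1. If $A$ is an abelian normal subgroup of $G$, then $A\cap G_1=A\cap G_2=1$.}

Let $U=A\cap G_2$.
By Lemma \ref{abelian}, $G_1$ acts on $A/(A\cap G_1)$ through a group of bounded order.
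Hence $\langle G_1,U\rangle$ is the product of $G_1$ and boundedly many $G_1$-conjugates of $U$.
It is therefore contained in $\mathcal B_\lambda$, which forces $U\subset G_1$.
By symmetry, $A\cap G_1=A\cap G_2$.
This group is normal in $G$, and is trivial by (\ref{corefree}).

\smallskip
{\it Step 2. Let $T$ be a component of $G$, and let $R$ be the product of its $G_1$-conjugates.
Then $T\cap G_1=1$ and $|R|$ is bounded.}

Let $E=E(G)$, and use bars for images modulo the center $Z$ of $E$.
Then $\bar G_1$ is a rational subgroup of $\Aut(X/Z)$, and $\bar R=\bar T^t$ is a minimal normal subgroup of $\bar G_1\bar R$.
Note that if a subgroup of $E$ lies in $G_1Z$, then its commutator subgroup lies in $G_1$.
We claim that one of the following holds.
\begin{itemize}
\item[(a)] $R\subset G_1$.
\item[(b)] $|R|$ is bounded.
\item[(c)] $\bar T=A_n$ with $n\ge9$, $t\le2$, and the image of $T\cap G_1$ in $A_n$ contains the pointwise stabilizer $A_{n-2}$ of two letters.
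\end{itemize}

Assume that (a) fails, so that $\bar R\not\subset\bar G_1$, and that $|\bar R|$ is sufficiently large.
A maximal subgroup of $\bar G_1\bar R$ containing $\bar G_1$ is rational and does not contain $\bar R$.
It gives an indecomposable rational function whose monodromy group has $\bar R$ as a minimal normal subgroup.
By Fact \ref{monodromy}, $\bar T=A_n$ and $t\le2$, and hence $n$ is large.
The group $\bar G_1\bar R$ acts on the union of $t$ copies of $\{1,\dots,n\}$.
A $\bar G_1$-invariant subset has the same number of elements in each copy, and we call this number its size.

No invariant subset has size $3$ or $4$.
Indeed, apply Fact \ref{monodromy} to a maximal subgroup containing the stabilizer of such a subset.
It would follow that the stabilizer in $A_n$ of a set of $3$ or $4$ letters preserves a set of $1$ or $2$ letters, which is absurd.

Let $S$ be an invariant subset, possibly empty, of the largest size not exceeding $2$.
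Let $R_0$ be the product of the alternating groups on the complements of $S$ in the $t$ copies.
It is a minimal normal subgroup of $\bar G_1R_0$.
Suppose that $R_0\not\subset\bar G_1$, and apply Fact \ref{monodromy} to a maximal subgroup of $\bar G_1R_0$ containing $\bar G_1$.
We obtain an invariant subset of size $1$ or $2$ disjoint from $S$.
Its union with $S$ contradicts the choice of $S$ or the preceding paragraph.
Therefore $R_0\subset\bar G_1$.
Taking commutator subgroups gives (c), and the claim is proved.

In each of the three cases, $G_1R$ is the union of a bounded number $b$ of double cosets of $G_1$.
In case (c), this is because $A_{n-2}$ has seven orbits on ordered pairs of distinct letters, and the center of $T$ has order at most two.
Let $U=T\cap G_2$.
The sets $(G_1U)^jG_1$ form an increasing sequence of unions of double cosets.
Hence $\langle G_1,U\rangle=(G_1U)^bG_1\subset\mathcal B_\lambda$, and $U\subset G_1$.

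By symmetry, $T\cap G_1=T\cap G_2$ for every component $T$.
The group generated by all these intersections is normalized by $G_1$ and $G_2$, so it is trivial by (\ref{corefree}).
This excludes (a) and (c).

\smallskip
{\it Step 3. The order of $E$ is bounded.}

We adapt a Riemann--Hurwitz estimate of Pakovich \cite{pakovich}.
By Step 2, we may assume that $G$ has at least two components.
Let $\Gamma=G_1E$.
Using one or two $G_1$-orbits of components, we find a normal subgroup $R$ of $\Gamma$ of bounded order that is a product of at least two components.
Let $K$ be the centralizer of $R$ in $\Gamma$.
The group $\Gamma/K$ has at least two nonabelian composition factors, so $X/K$ has genus at least two by Fact \ref{hurwitz}(2).
Let $o_1,\dots,o_r$ be the branching indices of $X/K\to X/\Gamma$.
Consider the rational functions
$$X/G_1\xrightarrow{\ \varphi\ }X/G_1R\xrightarrow{\ \psi\ }X/\Gamma,$$
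of degrees $m\le|R|$ and $n$ respectively.
The function $\varphi$ has fewer than $2m$ branch points.

Suppose that the image of $P\in X$ in $X/G_1R$ is not one of them, and let $\sigma\in G_1R$ fix $P$.
All $R$-conjugates of $\sigma$ lie in $G_1$.
Hence $[\sigma,R]$ is a normal subgroup of $R$ contained in $G_1$.
By Step 2, it is central in $R$.
Since $R$ is perfect, it follows that $\sigma\in K$.
Consequently, if $P$ lies over the $j$-th branch point of $X/K\to X/\Gamma$, then $\psi$ has ramification index at least $o_j$ at the image of $P$.

Thus $\psi$ has at most $\sum_jn/o_j+2m$ points over these $r$ branch points.
By Fact \ref{hurwitz}(1),
$$2n-2\ge n\sum_j(1-1/o_j)-2m\ge2n+n/42-2m.$$
Therefore $[E:E\cap G_1]=mn\le84m^2$ is bounded.
The largest normal subgroup of $E$ contained in $G_1$ then has bounded index in $E$, and it is central by Step 2.
Hence $|E|$ is bounded.

\smallskip
{\it Step 4. The orders of $G_1$ and $G_2$ are bounded.}

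Let $A$ be maximal among the abelian normal subgroups of $G$, and now let $K$ be its centralizer in $G$.
By Step 1 and Lemma \ref{abelian}, $A$ has bounded rank and $[G_1:G_1\cap K]$ is bounded.
Since $G_1\cap K$ embeds in $K/A$, it suffices to bound $[K:A]$.

Let $B=F(K)$.
Its center is $A$, by maximality.
If $B$ had class $c\ge3$, then $A$ and the $(c-1)$-th term of the lower central series would generate a larger abelian normal subgroup.
Hence $[B,B]\subset A$.
Similarly, suppose that the $\ell$-part of $B/A$ had exponent $\ell^j$ with $j\ge2$.
Then $A$ and the $\ell^{j-1}$-th powers of the $\ell$-elements of $B$ would generate a larger abelian normal subgroup.
Hence the exponent of $B/A$ is squarefree.
By Lemma \ref{classtwo}, applied to the Sylow subgroups of $B$, this exponent has no prime factor greater than $170$.
It is therefore bounded.

Let $B_1=B\cap G_1$.
Lemma \ref{abelian} with $J=G_1A$ shows that $B/AB_1$ has bounded rank, and hence bounded order.
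The group $B_1$ is abelian, since $[B_1,B_1]\subset A\cap G_1=1$.
Commutators embed it in $\Hom(B/AB_1,A)$, which has bounded order.
Thus $[B:A]$ is bounded.

By Step 3, the elements of $K$ that act trivially on both $E$ and $B/A$ form a subgroup of bounded index.
Commutators map this subgroup to $\Hom(B/A,A)$, which has bounded order.
The kernel centralizes $F(K)E(K)$, so it lies in the center of that group, which is $A$.
Hence $[K:A]$ is bounded.

\smallskip
{\it Step 5. Conclusion.}

By (\ref{corefree}) and Step 4, boundedly many conjugates of $G_1$ and $G_2$ have trivial intersection.
Hence $\mathbb C(X)$ is the compositum of boundedly many rational subfields of bounded index.
By repeated use of Castelnuovo's inequality, the genus of $X$ is bounded.
Since $|G|>\lambda$, the Hurwitz bound shows that this genus is at most one.

If $X$ is rational, then $G$ is cyclic or dihedral.
Its group of rotations meets $G_i$ trivially by Step 1, so $|G_i|=2$.
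If $X$ is elliptic, the group of translations in $G$ meets $G_i$ trivially, so $G_i$ is cyclic of order $2$, $3$, $4$ or $6$.
In both cases $G_1\cap G_2$ is central in $G$, and is trivial by (\ref{corefree}).
\end{proof}

\section{Proof of Theorem \ref{all}}
We first prove a statement that holds in any genus.

\begin{proposition}\label{families}
Let $G\subset\Aut(X)$ be finite.
There are subgroups $H_1,\dots,H_r$ of $G$ with $g(X/H_j)\le1$ such that every $G_W\subset G$, with at most $r'$ exceptions, contains some $H_j$ as a normal subgroup, with quotient as in Proposition $\ref{pair}$.
The numbers $r$ and $r'$ are bounded in terms of $N$ only.
\end{proposition}

\begin{proof}
Apply Proposition \ref{partition} with the constant $\lambda$ of Proposition \ref{pair}.
The classes with one member give the exceptions.
Let $G_1,\dots,G_k$ be a class with $k\ge2$.
Proposition \ref{pair} applies to each pair $G_1,G_i$ with $i\ge2$, so it suffices to bound the number of distinct groups $G_1\cap G_i$.
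Each has index at most $6$ in $G_1$.
By Lemma \ref{plucker}, their intersection has index at most $6^{N(N+1)/2}$ in $G_1$.
The number of subgroups between this intersection and $G_1$ is therefore bounded in terms of $N$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{all}$]
The first assertion is Proposition \ref{families} with $G=\Aut(X)$ and $Y_j=X/H_j$.
It remains to count the groups $G_W$ attached to one subgroup $H=H_j$.
Any one of them gives a function of degree at most $6|H|$ on $X$.
Together with a general affine coordinate on $C$, which has degree at most $d$, this function generates $\mathbb C(X)$.
By Castelnuovo's inequality, $g\le6|H|d$.
Each of these groups $G_W$ is generated by a single coset of $H$.
Hence their number is at most
$$|\Aut(X)|/|H|\le84(g-1)/|H|\le504d.\qedhere$$
\end{proof}

\begin{remark}\label{elliptic}
Let $Y$ be an elliptic curve with origin $O$, and let $n\ge4$ be even.
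Let $X\to Y$ be the double covering $z^2=f$, where $f$ has divisor $\sum_{a\in Y[n]}a-n^2O$.
For $a\in Y[n]$, the involution $w\mapsto a-w$ preserves $Y[n]$ and the class of $(n^2/2)O$, so it lifts to $X$.
The quotient by this involution is the projection of the Weierstrass cubic from $-a$.
Hence $(1:\wp:\wp':z)$ maps $X$ birationally onto a space curve of degree $n^2-1$ with at least $n^2$ Galois projections.
Any two of these $n^2$ projections generate the elliptic field $\mathbb C(Y)$.
\end{remark}

\section{Proof of Theorem \ref{skew}}
Suppose that $f:X\to\mathbb P^1$ satisfies $L\cong f^*\mathcal O(2)$, and let $U=f^*H^0(\mathbb P^1,\mathcal O(2))$.
This can happen only if $d$ is even.
If $U$ contains two distinct pencils $W\subset V$, then $U\subset V$.
In that case, the quadratic relation among the elements of $U$ defines a quadric of rank three containing $C$.
Its vertex lies in the center of every pencil $W\subset U$.
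It therefore suffices to find such spaces $U$ that contain all the skew Galois pencils, apart from some exceptions, with the number of spaces and of exceptions bounded in terms of $N$.

Assume that $g\ge1$.
The group $G$ of automorphisms preserving the class of $L$ is finite, and it contains $G_W$ for every skew Galois pencil $W$.
Apply Proposition \ref{families}, and consider the skew pencils attached to one subgroup $H$.
Let $f:X\to Y=X/H$ be the quotient map.
For each such $W$ we have $L\cong f^*L_W$, where $L_W$ is the pullback of $\mathcal O(1)$ to $Y$, and $W\subset f^*H^0(Y,L_W)$.

Each isomorphism $L\cong f^*L_W$ lifts the action of $H$ to $L$, and two lifts differ by a character of $H$.
Fix one lift.
Then $f^*H^0(Y,L_W)$ is a full eigenspace of $H$ in $H^0(X,L)$, and its character determines $L_W$.
At most $N+1$ eigenspaces meet $V$ nontrivially.
Hence at most $N+1$ line bundles $L_W$ occur.

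If $Y$ is elliptic, then $G_W/H$ is a cyclic group preserving $L_W$.
Since $1\le\deg L_W\le6$, at most $6\cdot6^2$ automorphisms of $Y$ preserve $L_W$.
Thus $H$ accounts for at most $216(N+1)$ pencils, which we add to the exceptions.
If $Y$ is rational, then $L_W\cong\mathcal O(2)$, and the pencils lie in a space $U$ as required.

Assume that $g=0$ and $d>\max\{60,4N\}$.
Then $V$ is a space of binary forms of degree $d$.
For a skew Galois pencil $W$, the group $G_W$ is cyclic or dihedral of order $d$.
Accordingly,
$$W=\langle a^d,b^d\rangle\quad\text{or}\quad W=\langle a^d+b^d,(ab)^{d/2}\rangle$$
for independent linear forms $a,b$.
At a zero of $ab$, some nonzero element of $V$ vanishes to order at least $d/2$.
Hence the Wronskian of $V$ vanishes there to order at least $d/2-N\ge d/4$.
The Wronskian has degree $(N+1)(d-N)$, so there are at most $4(N+1)$ such points.
If $d$ is odd, each pair of these points gives at most one pencil.
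If $d$ is even, all the pencils given by one pair lie in $U=\langle a^d,(ab)^{d/2},b^d\rangle$.
This completes the proof. \qed

\section{Proof of Theorem \ref{space}}
Let $d>\max\{60,c(3)\}$.
We may assume that $\delta'(C)>c(3)$.
By Theorem \ref{skew}, $C$ lies on a quadric cone whose vertex belongs to a skew Galois line.
In particular, $C$ avoids the vertex.
Hence it is the complete intersection of the cone with a surface of degree $h=d/2$.
It follows that $V=H^0(C,L)$ and that $C$ lies on no other quadric.

Let $f:C\to\mathbb P^1$ be the projection from the vertex onto a conic, given by $U=\langle s^2,st,t^2\rangle\subset V$.
A Galois projection factors through $f$, so $f$ is Galois, with a group $H$ of order $h$.
This group acts faithfully on $V$ and trivially on $U$.
Therefore $V=U\oplus\langle z\rangle$, where $H$ acts on $z$ by a faithful character.
The curve is given by $z^h=F(s,t)$ for a form $F$ of degree $d$, and the zeros of $F$ are simple because $C$ is smooth.
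Let $\Gamma\subset\Aut(\mathbb P^1)$ be the finite group preserving these $d$ zeros.

Let $W$ be a skew Galois pencil.
The group $G_W$ acts on $H^0(C,L)=V$, with space of invariants $W$.
It preserves the cone, so it preserves $U$, normalizes $H$, and preserves $\langle z\rangle$.
It acts on $\mathbb P^1$ through a subgroup of $\Gamma$.
We conclude that $W\subset U$, or $W=\langle q,z\rangle$ for some $q\in U$.

The skew Galois pencils $W\subset U$ correspond bijectively to the involutions of $\Gamma$, since every element of $\Gamma$ lifts to $C$.
A cyclic or polyhedral group has at most $15$ involutions.
If $\Gamma$ is dihedral of order $2n$, then $n\le d$, because some zero of $F$ is fixed by no nontrivial rotation.
The number of involutions is then $n$ for odd $n$, and $n+1$ for even $n$.
Hence there are at most $d+1$ pencils of this kind.
Equality holds if and only if $n=d$, that is, $F=s^d+t^d$ in suitable coordinates.

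Let $W=\langle q,z\rangle$.
Then $G_W\cap H=1$, so $G_W$ embeds in $\Gamma$.
Since $d>60$, the group $\Gamma$ is cyclic or dihedral.
Choose coordinates in which its rotations fix $s=0$ and $t=0$.
The zeros of $q$ are preserved by at least $d/2$ rotations, so $q$ is a multiple of $s^2$, $st$ or $t^2$.
Hence there are at most three pencils of this kind.
We obtain $\delta'(C)\le d+4$, and equality forces $F=s^d+t^d$.

Conversely, let $d$ be even and let $F=s^d+t^d$.
The curve is smooth, and it has $d+1$ skew Galois pencils in $U$.
The pencils $\langle s^2,z\rangle$, $\langle t^2,z\rangle$ and $\langle st,z\rangle$ have no base points.
The first two are Galois, with the groups $t\mapsto\zeta t$ and $s\mapsto\zeta s$, where $\zeta^d=1$.
The third is invariant under $(s,t)\mapsto(\zeta s,\zeta^{-1}t)$ and $(s,t)\mapsto(t,s)$.
These maps generate a group of order $d$ on $C$, so this pencil is also Galois.
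Therefore $\delta'(C)=d+4$. \qed

\end{document}
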